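\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{theom}{Theorem}
\renewcommand{\thetheom}{\Alph{theom}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\UHP}{\overline{\mathbb C}_+}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The radial Beurling and Malliavin Theorem]{A short proof of the radial Beurling and Malliavin Theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Vasilyev's theorem that a radial weight on $\R^d$ with a Lipschitz and Poisson integrable logarithm is a Beurling and Malliavin majorant. The earlier proofs reduce this statement to the one-dimensional theorem of Beurling and Malliavin, which carries most of the difficulty. We do not assume that theorem, and we recover it as a special case. A greedy selection of Poisson kernels determines radii $t_k$, and the required function is a constant multiple of $\prod_k(1-|x|^2/t_k^2)$. The only tools are basic complex analysis and the Paley--Wiener theorem in one variable.
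\end{abstract}

\maketitle

\section{Introduction}

How small can a function with a short spectrum be? On the real line, the basic answer is the First Beurling and Malliavin Theorem~\cite{BM}.

\begin{theom}[A. Beurling and P. Malliavin]
\label{thmA}
Suppose that $\omega:\R\to(0,1]$ and that $\log(1/\omega)$ is Lipschitz and integrable against $(1+x^2)^{-1}dx$. Given $\delta>0$, one can find a nonzero $f\in L^2(\R)$ with $\supp\widehat f\subset[0,\delta]$ and $|f|\le\omega$.
\end{theom}

This theorem has been proved many times; see~\cite{Koosis} and the survey in~\cite{MNH}. There are proofs through superharmonic majorants~\cite{Koosis94} and through an extremal problem in the Dirichlet space~\cite{MP}. The one closest to the present paper is the ``seventh proof'' of J.~Mashreghi, F.~Nazarov and V.~Havin~\cite{MNH}. Its core is Nazarov's lemma: the function $\log(1/\omega)$ has a Poisson integrable majorant whose Hilbert transform has an arbitrarily small Lipschitz constant.

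The search for a version in several variables goes back to L.~H\"ormander~\cite{Hor}. A.~Cohen~\cite{Cohen} obtained one under bounds on three derivatives of $\log(1/\omega)$. For radial weights, I.~Vasilyev~\cite[Theorem~1]{Vas} showed that the classical hypotheses suffice. Our purpose is to give a simple and complete proof of his result.

\begin{theorem}
\label{radial}
Let $d\ge1$. Suppose that $\omega:\R^d\to(0,1]$ is radial and that $\log(1/\omega)$ is
\begin{itemize}
\item[---] integrable against $(1+|x|^2)^{-(d+1)/2}dx$,
\item[---] Lipschitz on $\R^d$.
\end{itemize}
Given $\sigma>0$, one can find a nonzero radial $f\in L^2(\R^d)$ with $\supp\widehat f\subset B(0,\sigma)$ and $|f|\le\omega$ everywhere.
\end{theorem}

\begin{rem}
Theorem~\ref{radial} contains Theorem~\ref{thmA}. Apply it with $d=1$ and $\sigma=\delta/2$ to the weight $\omega(x)\omega(-x)$, and multiply the resulting function by $e^{\pi i\delta x}$.
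\end{rem}

The nonradial corollary~\cite[Theorem~2]{Vas} then takes a few more lines.

\begin{theorem}
\label{nonradial}
The conclusion of Theorem~\ref{radial} also holds for every $\omega:\R^d\to(0,1]$, radial or not, such that $\log(1/\omega)$ is
\begin{itemize}
\item[---] integrable against $(1+|x|)^{-\gamma}dx$ for some $\gamma<d+1$,
\item[---] Lipschitz on $\R^d$.
\end{itemize}
\end{theorem}

We know of three earlier proofs of Theorem~\ref{radial}. Each obtains an even function $F$ from Theorem~\ref{thmA} and then checks that $F(|x|)$ has small spectrum. Vasilyev~\cite{Vas} does this with the formulas of Rayleigh and Sonine for Bessel functions. A.~Bergman~\cite{Bergman} extends $F(|x|)$ to $\mathbb C^d$ and applies the Paley--Wiener theorem in several variables. L.~Wei~\cite{Wei} applies the Paley--Wiener theorem for the Hankel transform. Written out in full, each of these proofs includes a proof of Theorem~\ref{thmA}.

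We construct $F$ directly instead. The argument has three steps.
\begin{itemize}
\item[---] We cover the graph of the logarithmic weight by Poisson kernels, accepting a new kernel only where the earlier ones are insufficient. This gives a holomorphic function $\Psi$ with small derivative (Lemma~\ref{greedy}).
\item[---] We read off the zeros of $F$ from $\re\Psi$. The integral test then bounds $\log|F|$ in terms of $\im\Psi$ (Lemma~\ref{product}).
\item[---] We locate the spectrum of $F(|x|)$ by restricting this function to parallel lines (Lemma~\ref{lines}).
\end{itemize}

The main simplification is in Lemma~\ref{greedy}, which is a form of Nazarov's lemma. The proof in~\cite{MNH} (see also~\cite{VasNaz}) selects maximal essential dyadic intervals, attaches an infinite tail of smaller intervals to each, and studies the geometry of the resulting regularized system. This yields a local lemma, and the local majorants are then glued together. Here one selection rule, in the spirit of the Vitali covering lemma, replaces the whole construction, and no singular integrals appear. We have not seen this rule in the literature. From Nazarov's argument we keep the area estimate~\eqref{area}, the separate treatment of larger and smaller bumps, and the passage to a nearest point.

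The other two steps rest on known ideas. Placing zeros where an increasing function takes integer values is a classical way to build multipliers; see~\cite[Chapter~X]{Koosis}. Lemma~\ref{lines} is a one-variable shortcut for the lifting of even entire functions, which is used in~\cite{Bergman} and, for other purposes, in~\cite{HV}. A reader who grants Theorem~\ref{thmA}, as the three earlier proofs do, needs only this last lemma; see the end of Section~\ref{main}.

Section~\ref{prelim} fixes the notation, Section~\ref{main} proves Theorem~\ref{radial}, and the Appendix treats Theorem~\ref{nonradial}.

\section{Preliminaries}
\label{prelim}

We write $B(x,r)$ for the open Euclidean ball and $\UHP$ for the half-plane $\im z\ge0$. A function is called holomorphic in $\UHP$ if it is holomorphic in an open set containing $\UHP$. The Fourier transform is normalized by
$$\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\xi\cdot x}\,dx.$$

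Besides Cauchy's theorem, we use two textbook facts. The first is Euler's product, in the form
\begin{equation}
\label{euler}
\prod_{k\ge1}\Bigl(1+\frac{s^2}{k^2}\Bigr)=\frac{\sinh\pi s}{\pi s}\le e^{\pi s},\qquad s>0.
\end{equation}
The second is the Paley--Wiener theorem~\cite[Theorem~19.3]{Rudin}: if $g$ is entire, $|g(z)|\le Ce^{2\pi\rho|z|}$ on $\mathbb C$, and $g\in L^2(\R)$, then $\supp\widehat g\subset[-\rho,\rho]$.

\section{Radial majorant theorem in every dimension}
\label{main}

\begin{lemma}
\label{greedy}
Let $W:[0,\infty)\to(0,\infty)$ be Lipschitz with $\int_1^\infty W(t)t^{-2}dt<\infty$, and let $\varepsilon>0$. There are a function $\Psi$, holomorphic in $\UHP$, and a constant $C$ such that $\Psi(0)=0$ and
$$|\Psi'|\le\varepsilon\ \text{ in }\UHP,\qquad \im\Psi\le0\ \text{ on }\R,\qquad \im\Psi\le C-W\ \text{ on }[0,\infty).$$
\end{lemma}

\begin{proof}
Put $\eta=10^{-4}\varepsilon$ and $h=2W/\eta$. For integers $a\ge1$, set
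$$h_a=h(a),\qquad q_a=\frac{h_a}{a^2},\qquad p_a(x)=\frac{h_a^2}{(x-a)^2+h_a^2},\qquad I_a=\Bigl[a,a+\frac{h_a}4\Bigr].$$
Let $K\ge\max(2,h(0))$ be a Lipschitz constant of $h$, so that $h_a\le2Ka$. The interval $[a,a+h_a/(2K)]$ lies in $I_a\cap[a,2a]$, and $h\ge h_a/2$ on it. Hence
\begin{equation}
\label{area}
\frac{h_a^2}{a^2}\le16K\int_{I_a}\frac{h(t)}{t^2}\,dt.
\end{equation}
Fix an integer $R\ge1$ with $16K\int_R^\infty h(t)t^{-2}dt\le1$. By~\eqref{area}, $h_a\le a$ for $a\ge R$.

\smallskip
\textbf{Step 1. Selection.} Since $0<q_a\to0$, the integers $a\ge R$ can be listed so that $q_a$ is nonincreasing. Write $b\prec a$ if $b$ is listed before $a$. Go through the list and build a set $A$ by the following rule:
$$\text{put $a$ in $A$ if and only if}\quad\sum_{b\in A,\ b\prec a}q_b\,p_b(a)<\frac{q_a}2.$$
Since $p_a(a)=1$, and since $q_b\ge q_a$ for $b\prec a$, the rule gives respectively
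\begin{align}
\sum_{b\in A}q_b\,p_b(a)&\ge\frac{q_a}2&&\text{for every integer }a\ge R,\label{cover}\\
\sum_{b\in A,\ b\prec a}p_b(a)&<\frac12&&\text{for every }a\in A.\label{earlier}
\end{align}

Let $b\prec a$ both belong to $A$. Then $p_b(a)<1/2$, that is, $h_b<|a-b|$. If $a\le2b$, then $q_a\le q_b$ gives $h_a\le4h_b$. If $a>2b$, then $h_a\le a<2|a-b|$. In either case,
\begin{equation}
\label{sep}
\max(h_a,h_b)<4|a-b|\qquad\text{for distinct }a,b\in A.
\end{equation}
So the intervals $I_a$, $a\in A$, are disjoint, and~\eqref{area} yields
\begin{equation}
\label{short}
\sum_{a\in A}\frac{h_a^2}{a^2}\le1.
\end{equation}

\smallskip
\textbf{Step 2. The sum $S=\sum_{b\in A}p_b$ is at most $4400$ on $\R$.} We first estimate $S(a)$ for $a\in A$. By~\eqref{earlier}, the terms with $b\prec a$ or $b=a$ contribute at most $3/2$. For $b>2a$ we have $p_b(a)\le4h_b^2/b^2$, so these terms contribute at most $4$, by~\eqref{short}. Each remaining $b$ has $q_b\le q_a$ and $b\le2a$, whence $h_b\le4h_a$. Moreover, \eqref{sep} shows that $(t-a)^2+h_a^2\le(4+16)(a-b)^2$ for $t\in I_b$. Therefore
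$$p_b(a)\le\frac{h_b^2}{(a-b)^2}\le\frac{16h_a|I_b|}{(a-b)^2}\le320\int_{I_b}\frac{h_a\,dt}{(t-a)^2+h_a^2}.$$
The $I_b$ are disjoint, so these terms contribute at most $320\pi$. Altogether, $S(a)\le1100$.

For an arbitrary $x\in\R$, let $a$ be a point of $A$ nearest to $x$. Every $b\in A$ satisfies $|a-b|\le2|x-b|$, so $p_b(x)\le4p_b(a)$. Thus $S(x)\le4400$.

\smallskip
\textbf{Step 3. The function $\Psi$.} Put $w_a=a-ih_a$ and
$$\Psi(z)=\eta\sum_{a\in A}\frac{h_a^2}{a^2}\cdot\frac{z^2}{z-w_a}.$$
By~\eqref{short}, the series converges locally uniformly away from the poles $w_a$. So $\Psi$ is holomorphic in $\UHP$, and $\Psi(0)=0$. The derivative of $z^2/(z-w_a)$ is $1-w_a^2/(z-w_a)^2$, and $|w_a|^2\le2a^2$. Hence, for $z\in\UHP$,
$$|\Psi'(z)|\le\eta\sum_{a\in A}\Bigl(\frac{h_a^2}{a^2}+\frac{2h_a^2}{|z-w_a|^2}\Bigr)\le\eta\bigl(1+2S(\re z)\bigr)\le\varepsilon.$$
On the real line,
$$\im\Psi(x)=-\eta x^2\sum_{a\in A}q_a\,p_a(x)\le0.$$
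By~\eqref{cover}, the function $W+\im\Psi$ is nonpositive at all integers $a\ge R$. It is also Lipschitz, so it is bounded above on $[0,\infty)$.
\end{proof}

We next turn $\Psi$ into an entire function.

\begin{lemma}
\label{product}
Let $\varepsilon>0$, and let $\Psi$ be holomorphic in $\UHP$ with $\Psi(0)=0$ and $|\Psi'|\le\varepsilon$ there. There is an even entire function $F$ such that $F(0)=1$, $|F(z)|\le e^{6\pi\varepsilon|z|}$ on $\mathbb C$, and
$$\log|F(r)|\le\pi\im\bigl(\Psi(r)+\Psi(-r)\bigr)+\log(1+2\varepsilon r)+6,\qquad r\ge0.$$
\end{lemma}

\begin{proof}
Put $\Phi(z)=\Psi(z)+2\varepsilon z$ and $\nu(t)=\re\bigl(\Phi(t)-\Phi(-t)\bigr)$. Then $\nu(0)=0$ and $2\varepsilon\le\nu'\le6\varepsilon$. Define $0=t_0<t_1<\cdots$ by $\nu(t_k)=k$, and let
$$F(z)=\prod_{k\ge1}\Bigl(1-\frac{z^2}{t_k^2}\Bigr).$$
Since $t_k\ge k/(6\varepsilon)$, the product is entire, and~\eqref{euler} gives the bound on $\mathbb C$.

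The bound for $\log|F(r)|$ is trivial at the points $t_k$, so let $t_m<r<t_{m+1}$ with $m\ge0$. The function $\ell(t)=\log|1-r^2/t^2|$ decreases on $(0,r)$ and increases on $(r,\infty)$. Thus $\ell(t_k)\le\ell$ on $(t_{k-1},t_k)$ if $1\le k\le m$, and $\ell(t_k)\le\ell$ on $(t_k,t_{k+1})$ if $k>m$. Each of these intervals has $d\nu$-measure one, so
\begin{equation}
\label{test}
\log|F(r)|=\sum_{k\ge1}\ell(t_k)\le\int_0^\infty\ell\,d\nu-\int_{t_m}^{t_{m+1}}\ell\,d\nu.
\end{equation}
On $(t_m,t_{m+1})$ we have $2\varepsilon|t-r|\le1$, and hence
$$-\ell(t)\le\log\frac{t}{|t-r|}\le\log(1+2\varepsilon r)+\log\frac1{2\varepsilon|t-r|}.$$
As $\nu'\le6\varepsilon$, it follows that $-\int_{t_m}^{t_{m+1}}\ell\,d\nu\le\log(1+2\varepsilon r)+6$.

It remains to compute the first integral in~\eqref{test}. The principal branch of $\log(1-r^2/z^2)$ is holomorphic for $\im z>0$, is $O(|z|^{-2})$ at infinity, and has only logarithmic singularities at $0$ and $\pm r$. Its boundary values are $\ell+i\pi$ on $(0,r)$, $\ell-i\pi$ on $(-r,0)$, and $\ell$ for $|t|>r$. Multiply it by the bounded function $\Phi'$ and apply Cauchy's theorem. Since $\Phi(0)=0$, we obtain
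$$\int_\R\ell(t)\Phi'(t)\,dt+i\pi\bigl(\Phi(r)+\Phi(-r)\bigr)=0.$$
Because $\ell$ is even, the real part of this identity reads
$$\int_0^\infty\ell\,d\nu=\pi\im\bigl(\Psi(r)+\Psi(-r)\bigr),$$
as required.
\end{proof}

The passage to $\R^d$ needs only one complex variable.

\begin{lemma}
\label{lines}
Let $F$ be even and entire, with $|F(z)|\le Ce^{2\pi\rho|z|}$ on $\mathbb C$ and $|F(r)|\le C(1+r)^{-d-1}$ for $r\ge0$. Then $f(x)=F(|x|)$ belongs to $L^1\cap L^2(\R^d)$, and $\widehat f(\xi)=0$ for $|\xi|>\rho$.
\end{lemma}

\begin{proof}
Integrability is clear. Fix $y\in\R^{d-1}$. Since $F$ is even, $f(\cdot,y)\in L^1\cap L^2(\R)$ extends to the entire function $F\bigl(\sqrt{z^2+|y|^2}\bigr)$, whose modulus is at most $Ce^{2\pi\rho(|z|+|y|)}$. By the Paley--Wiener theorem, $\int_\R f(t,y)e^{-2\pi ist}dt=0$ for $|s|>\rho$. Integrating in $y$ gives $\widehat f(s,0,\dots,0)=0$ for these $s$, and $\widehat f$ is radial.
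\end{proof}

\begin{proof}[Proof of Theorem~\ref{radial}]
Write $\log(1/\omega(x))=\Omega(|x|)$ and put
$$W(r)=\Omega(r)+(d+2)\log(2+r).$$
This function is positive and Lipschitz, and polar coordinates give $\int_1^\infty W(r)r^{-2}dr<\infty$. Apply Lemmas~\ref{greedy} and~\ref{product} with $\varepsilon=\sigma/4$. Since $\im\Psi\le0$ on $\R$, we get for $r\ge0$
$$|F(r)|\le e^6(1+2\varepsilon r)\,e^{\im\Psi(r)}\le M(2+r)^{-d-1}e^{-\Omega(r)},\qquad M=(1+\sigma)e^{6+C}.$$
So $f(x)=F(|x|)/M$ is continuous, $f(0)\ne0$, and $|f|\le\omega$. By Lemma~\ref{lines} with $\rho=3\sigma/4$, it belongs to $L^2(\R^d)$ and $\supp\widehat f\subset B(0,\sigma)$.
\end{proof}

\begin{rem}
The proof is effective. If $L$ is a Lipschitz constant of $W$, and $R$ is the integer fixed after~\eqref{area}, then Step~3 allows $C=(L+\sigma)R$. This gives $f(0)=(1+\sigma)^{-1}e^{-6-(L+\sigma)R}$.
\end{rem}

\begin{rem}
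If Theorem~\ref{thmA} is granted, Lemmas~\ref{greedy} and~\ref{product} can be skipped. Let $g$ be the function that it provides for the weight $e^{-W(|t|)}$ and $\delta=\sigma/4$. By Fourier inversion, $g$ is entire and $g(z)=O(e^{2\pi\delta|z|})$. As in~\cite{Wei}, put $F(z)=g(z)g(-z)$. Then $F\not\equiv0$ and $|F|\le e^{-W}$ on $[0,\infty)$, so Lemma~\ref{lines} with $\rho=\sigma/2$ gives Theorem~\ref{radial}.
\end{rem}

\section{Appendix}

We deduce Theorem~\ref{nonradial} from the volume estimate used in~\cite{Vas}, applied at each point rather than on dyadic annuli.

\begin{proof}[Proof of Theorem~\ref{nonradial}]
Increasing $\gamma$ if necessary, assume that $0<\gamma<d+1$. Put $\Omega=\log(1/\omega)$, and let $L\ge\max(1,\Omega(0))$ be a Lipschitz constant of $\Omega$, so that $\Omega(x)\le L(1+|x|)$. For $y\in B(x,\Omega(x)/(2L))$ we have $\Omega(y)\ge\Omega(x)/2$ and $1+|y|\le2(1+|x|)$. Integration over this ball gives
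$$\frac{\Omega(x)^{d+1}}{(1+|x|)^\gamma}\le C(d,L,\gamma)\int_{\R^d}\frac{\Omega(y)\,dy}{(1+|y|)^\gamma}<\infty.$$
Hence $\Omega(x)\le N(1+|x|)^\beta$ for some constant $N$, where $\beta=\gamma/(d+1)\in(0,1)$. The radial weight $\exp(-N(1+|x|)^\beta)$ is at most $\omega$ and satisfies the hypotheses of Theorem~\ref{radial}, which supplies the required function.
\end{proof}

\end{document}
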